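\documentclass[preprint,aps,prb,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Localization length and resistance fluctuations for a ballistic
constriction in a disordered wire in an arbitrary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disordered wire containing a ballistic point contact is known to be
equivalent to a narrower uniform wire with a longer mean free path, provided
time-reversal symmetry is either intact or completely broken. We extend this
mapping to a magnetic field of any strength, within an isotropic model of weak
scattering. For a single-channel contact the renormalization of the mean free
path becomes a random function of position, whose mean we obtain in closed form
for any number of modes. This gives the exact localization length of the wire,
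with or without the contact, throughout the crossovers from orthogonal and from
symplectic to unitary symmetry. For a thick wire without spin-orbit scattering
we find $\xi(B)=\xi(0)(1+\coth x-1/x)$, with $x\propto|B|$. We also obtain the
field dependence of the resistance distribution of a single-channel contact in
the metallic regime.
\end{abstract}
\maketitle

\section{Introduction}

We consider a ballistic point contact with $N_0$ open channels, placed between
two disordered wires of lengths $L_1$ and $L_2$, each with $N$ modes and mean
free path $l$. Beenakker and Melsen (BM) \cite{BM} showed that its transmission
eigenvalues are distributed as those of a uniform wire with $N_0$ modes, length
$L=L_1+L_2$, and mean free path $l/\nu$, where
\begin{equation}
\nu=\frac{\beta N_0+2-\beta}{\beta N+2-\beta}.\label{nuBM}
\end{equation}
In zero magnetic field $\beta=1$, or $\beta=4$ with strong spin-orbit
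scattering, while $\beta=2$ if time-reversal symmetry is completely broken.
Their derivation is confined to these three cases, because it starts from the
Dorokhov-Mello-Pereyra-Kumar equation \cite{DMPK,RMP}, which does not hold in
between. The same restriction applies to later exact work on that equation
\cite{exact}. Here we extend the mapping to an arbitrary magnetic field $B$.

The extension contains an old problem. For $N_0=1$ the factor (\ref{nuBM})
equals $2l/\xi$, with $\xi$ the localization length of the wire. That a magnetic
field doubles $\xi$ has been known since 1983 \cite{doubling} and has been
observed \cite{Ger97}, but to our knowledge the curve $\xi(B)$ has not been
calculated exactly. Bouchaud, and Lerner and Imry, gave approximate
interpolations \cite{interp}. Kettemann and Mazzarello obtained the field
dependence of a different length, defined through correlations of spectral
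determinants \cite{Ket}. Kolesnikov and Efetov predicted that the far tail of
the averaged density correlator has the doubled decay length in an arbitrarily
weak field \cite{KE}, whereas simulations found a gradual change of the typical
decay rate \cite{numerics}. The closest exact result is Grabsch's recent
Lyapunov spectrum of the multichannel Schr\"odinger equation \cite{Gra26}. It
holds for any energy and disorder strength, but only for $\beta=2$. We share
with that work the use of a matrix Riccati equation, although we extract the
smallest exponent in a different way.

Like BM we assume that the scattering is weak and isotropic, and that the
contact contains no impurities. The wire is built from independent thin slices,
as in earlier random-matrix work on symmetry crossovers \cite{CBB}. Two
parameters describe the symmetry breaking. The first, $\mu\in[-1,1]$, is the
correlation between time-reversed backscattering amplitudes. The second,
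$\kappa\geq0$, is the strength of symmetry-breaking forward scattering. Zero
field corresponds to $\kappa=0$ and $\mu=1$ (for $\beta=1$) or $\mu=-1$ (for
$\beta=4$). In all other cases we define a number $p\in(-1,1)$ and a length
$L_B$ by
\begin{equation}
\frac{2p}{1+p^2}=\frac{\mu}{1+\kappa},\qquad
\frac{l}{L_B}=\sqrt{(1+\kappa)^2-\mu^2}.\label{pdef}
\end{equation}
The length $L_B$ plays the role of the magnetic dephasing length, which is
proportional to $1/|B|$ in a weak field.

In Sec.~II we map the constricted wire, sample by sample, onto a wire with
$N_0$ modes. For $N_0=1$ the image is a one-dimensional chain in which the
factor $\nu$ fluctuates with position. Our main result, derived in Sec.~III, is
the average $\bar\nu$ of this factor along a long wire:
\begin{equation}
\bar\nu=\frac{1+\mu\zeta}{N+\mu},\qquad
\zeta=\frac{(1+p^2)(1-p^N)-Np^N(1-p^2)}{N(1-p^2)-2p(1-p^N)}.\label{key}
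\end{equation}
It is exact for every $N$ and every nonzero field. In Sec.~IV we show that the
localization length is $\xi=2l/\bar\nu$ for every $N_0$, including the
unconstricted wire. For a thick wire without spin-orbit scattering this gives
\begin{equation}
\xi=Nl\left(1+\coth x-\frac1x\right),\qquad x=\frac{Nl}{2L_B}.\label{Langevin}
\end{equation}
The doubling is thus described by the Langevin function. It is continuous at
$B=0$, where it has a cusp. With strong spin-orbit scattering and an even number
of modes, $\xi(B)$ is not monotonic.

In Sec.~V we turn to a single-channel contact in the metallic regime. The
excess resistance $\delta R=R-h/2e^2$ has the exponential distribution found by
BM at every field. For $L_B\gg l$ and no spin-orbit scattering its mean is
\begin{equation}
\overline{\delta R}=\frac{h}{2e^2}\,
\frac{L+L_B\tanh(L_1/L_B)+L_B\tanh(L_2/L_B)}{Nl}.\label{Rmean}
\end{equation}

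All results refer to the isotropic model, which we do not derive from a lattice
Hamiltonian. We do not obtain the variance of the logarithm of the conductance,
nor the higher Lyapunov exponents.

\section{Mapping in a magnetic field}

We measure length by $s=L/l$ or by $\tau=s/(N+\mu)$. To first order, a thin
slice has reflection matrix $dA$ from the right and $-dA^\dagger$ from the left.
Its transmission matrices are $1+i\,dH_1$ to the right and $1+i\,dH_2$ to the
left. The complex matrix $A$ and the Hermitian matrices $H_1,H_2$ are
independent Brownian motions, with $\av{dA_{ij}dA_{kn}}=0$ and
\begin{equation}
\av{dA_{ij}dA^*_{kn}}=(\delta_{ik}\delta_{jn}+\mu\,\delta_{in}\delta_{jk})d\tau,
\qquad\av{dH_{ij}dH_{kn}}=\kappa\,\delta_{in}\delta_{jk}\,d\tau.\label{cov}
\end{equation}
Here $H$ is either $H_1$ or $H_2$. The star, T, and dagger denote complex
conjugate, transpose, and Hermitian conjugate. The reflection probability per
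mode is $dL/l$, so $l$ has the same meaning as in BM.

The reflection matrix $r$ seen from the right end of the wire obeys
\begin{equation}
dr=dA-r\,dA^\dagger r+i\,dH_1r+ir\,dH_2.\label{Riccati}
\end{equation}
Stochastic equations are of Stratonovich type unless stated otherwise. The
conductance is $G=G_0g$, with $g=N-\Tr rr^\dagger$ and $G_0=2e^2/h$. With
spin-orbit scattering we let $N$ and $N_0$ count both spin directions, and
$G_0=e^2/h$.

The model is isotropic: for any unitary $w$, the substitution $r\to wrw^{\rm T}$
leaves the statistics of Eq.~(\ref{Riccati}) unchanged. Forward scattering that
respects time-reversal symmetry only generates such substitutions, and has
therefore been left out.

We first put all disorder to the right of the contact. The contact has a
reflection matrix $\rc$ with $N-N_0$ singular values equal to one and $N_0$
equal to zero. Hence there are $N\times N_0$ matrices $u$ and $v$ such that
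\begin{equation}
u^\dagger u=v^\dagger v=1,\quad u^\dagger\rc=0,\quad\rc v=0,\quad
\rc\rc^\dagger+uu^\dagger=\rc^\dagger\rc+vv^\dagger=1.\label{constraints}
\end{equation}
We let these three matrices evolve according to
\begin{subequations}\label{closed}
\begin{align}
d\rc&=dA-uu^\dagger dA\,vv^\dagger-\rc\,dA^\dagger\rc+i\,dH_1\rc+i\rc\,dH_2,
\label{closeda}\\
du&=(i\,dH_1-\rc\,dA^\dagger)u,\qquad dv=-(i\,dH_2+\rc^\dagger dA)v.
\end{align}
\end{subequations}
The relations (\ref{constraints}) are preserved. Indeed, where they hold,
Eq.~(\ref{closed}) is the rotation $du=\Omega_1u$, $dv=\Omega_2v$,
$d\rc=\Omega_1\rc-\rc\Omega_2$, with anti-Hermitian generators
\begin{equation}
\Omega_1=i\,dH_1+dA\,\rc^\dagger-\rc\,dA^\dagger,\qquad
\Omega_2=-i\,dH_2-\rc^\dagger dA\,vv^\dagger+vv^\dagger dA^\dagger\rc.
\end{equation}
Substitution now shows that Eq.~(\ref{Riccati}) is solved by
\begin{equation}
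r=\rc+u\rho v^\dagger,\qquad d\rho=da-\rho\,da^\dagger\rho,\qquad
da=u^\dagger dA\,v,\label{mapping}
\end{equation}
with $\rho(0)=0$. Since $1-rr^\dagger=u(1-\rho\rho^\dagger)u^\dagger$, the
nonzero transmission eigenvalues are those of an unconstricted $N_0$-mode wire
with reflection matrix $\rho$.

The increments $du^\dagger$ and $dv$ contain $dA$ but not $dA^\dagger$. The
backscattering matrix $a$ therefore has no It\^o drift. Its quadratic
covariations are $\av{da_{ij}da_{kn}}=0$ and
\begin{equation}
\av{da_{ij}da^*_{kn}}=(\delta_{ik}\delta_{jn}+\mu\,z^*_{in}z_{kj})d\tau,\qquad
z=u^{\rm T}v.\label{cova}
\end{equation}
Equations (\ref{mapping}) and (\ref{cova}) are the mapping at arbitrary field.
The matrix $z$ is the overlap of the incoming open channels with the time
reverse of the outgoing ones. Its evolution does not involve $\rho$.

For $\mu=0$ the overlap drops out. In zero field, where $\mu=\pm1$ and
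$\rc=\pm\rc^{\rm T}$, we may take $v=u^*$ at all lengths, so that $z=1$. In
these three cases Eq.~(\ref{cova}) has the form (\ref{cov}), and the mean free
path is $l/\nu$ with $\nu=(N_0+\mu)/(N+\mu)$. This is Eq.~(\ref{nuBM}), once we
allow for the fact that BM count Kramers pairs if $\beta=4$.

For $N_0=1$ the quantities $a$, $\rho$, and $z$ are scalars. A continuous
complex martingale with $\av{da\,da}=0$ is a complex Brownian motion in the
variable $\sigma=\int\av{da\,da^*}$ \cite{RY}. Thus $\rho$ is the reflection
amplitude of a one-dimensional chain, stopped at the length
\begin{equation}
\sigma=\int_0^L\frac{dL'}{l}\,\nu(L'),\qquad
\nu(L')=\frac{1+\mu|z(L')|^2}{N+\mu},\label{clock}
\end{equation}
in units of its mean free path. In general $\sigma$ is correlated with the
disorder in the chain. For $g=1-|\rho|^2$ we find, in It\^o form,
\begin{equation}
d\ln g=-2\,{\rm Re}(\rho\,da^*)-d\sigma,\label{lng}
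\end{equation}
so that $\av{\ln g}=-\av{\sigma}$ at every length.

Disorder on both sides of a single-channel contact is included by attaching the
left wire first. It can be reached from the right only through the open channel.
The right wire therefore starts from the same $\rc$, $u$, and $v$ as before,
with $1-|\rho(0)|^2$ equal to the conductance reached so far. The evolution of
$|\rho|$ in a chain does not depend on the initial phase. The chain is thus
simply continued, and the two lengths (\ref{clock}) add.

\section{Average renormalization factor}

In this section $N_0=1$, and $\kappa>0$ or $|\mu|<1$. We use twice the fact
that a diffusion with smooth coefficients and nondegenerate noise on a compact
connected manifold has a unique stationary distribution \cite{IW}. Its time
averages converge to the stationary averages from any starting point, almost
surely and in the mean.

By Eq.~(\ref{constraints}), $uu^\dagger$, $vv^\dagger$, and $|z|^2$ are
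functions of $\rc$. Equation (\ref{closeda}) is thus a diffusion on the manifold
of matrices $w_1\,{\rm diag}(1,\ldots,1,0)\,w_2$, with $w_1,w_2$ unitary. The
noise is nondegenerate. For $\kappa>0$ the matrices $H_1,H_2$ generate all
motions. For $|\mu|<1$ the matrix $dA$ is unrestricted, and in bases where
$\rc$ is diagonal it produces the general tangent vector, with blocks
$dA_{11}-dA_{11}^\dagger$, $dA_{12}$, $dA_{21}$, and $0$. Consequently the limit
\begin{equation}
\zeta=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau d\tau'\,|z|^2\label{zetadef}
\end{equation}
exists and is a constant, and $\sigma/s\to\bar\nu=(1+\mu\zeta)/(N+\mu)$. We will
compute $\zeta$ without finding the stationary distribution of $\rc$.

\subsection{Closing the contact with a mirror}

Let us replace the initial condition by $\rho(0)=e^{i\phi}$. This does not
affect $\rc$, $u$, or $v$. Now $r$ is unitary, and $\rho(\tau)$ is a M\"obius
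image of $e^{i\phi}$ which goes once around the unit circle as $\phi$ does. The
derivative $X=-i\,\partial r/\partial\phi$ obeys the linear equation
\begin{equation}
dX=(i\,dH_1-r\,dA^\dagger)X+X(i\,dH_2-dA^\dagger r).\label{linear}
\end{equation}
At every $\tau$ we have
\begin{equation}
\int_0^{2\pi}\frac{d\phi}{2\pi}\,\Tr Xr^*=\oint\frac{d\rho}{2\pi i}\,
\Tr uv^\dagger\bigl(\rc^*+\rho^{-1}u^*v^{\rm T}\bigr)=|z|^2.\label{loop}
\end{equation}
The overlap is thereby expressed through a quantity linear in $X$.

Consider more generally any solution of Eqs.~(\ref{Riccati}) and (\ref{linear})
with $r$ unitary. The matrix $\Lambda=Xr^\dagger$ satisfies
\begin{equation}
d\Lambda=dK\,\Lambda+\Lambda\,dK^\dagger,\qquad dK=i\,dH_1-r\,dA^\dagger.
\end{equation}
The form $\Lambda=\omega\,\psi\psi^\dagger$, with $\omega>0$ and $\psi$ a unit
vector, is therefore preserved. The weight obeys
$d\omega=-2\,{\rm Re}\,\Tr X\,dA^\dagger$. Since $dX$ does not contain $dA$,
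there is no It\^o drift. Since also $\|X\|=\omega$, the weight is a martingale.

Averages weighted with $\omega(\tau)/\omega(0)$ then define a diffusion of the
pair $(r,\psi\psi^\dagger)$ on a compact connected manifold. By Girsanov's
theorem the weight only adds a smooth drift. The noise is again nondegenerate.
For $\kappa>0$, $H_1$ moves $\psi$, and $H_2$ moves $r$ at fixed $\psi$. For
$|\mu|<1$, the anti-Hermitian part of $r\,dA^\dagger$ moves $r$, and the
Hermitian part moves $\psi\psi^\dagger$ at fixed $r$.

With $Q=rr^*$ we have $\Tr Xr^*=\omega\,\psi^\dagger Q\psi$. The time average of
$\av{\Tr Xr^*}$ thus tends to $\omega(0)$ times the stationary mean of
$\psi^\dagger Q\psi$ in the weighted diffusion. The mirror has $\omega(0)=1$ for
every $\phi$, so by Eqs.~(\ref{zetadef}) and (\ref{loop}) this stationary mean
is $\zeta$. Every positive matrix is a sum of terms $\omega\,\psi\psi^\dagger$,
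and Eq.~(\ref{linear}) is linear. We conclude that
\begin{equation}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau d\tau'\,\av{\Tr Xr^*}
=\zeta\,\Tr\Lambda(0)\label{anyinitial}
\end{equation}
for any unitary $r(0)$ and any positive $\Lambda(0)$. The integrand is bounded
by $\Tr\Lambda(0)$, so we may also average over initial conditions.

We choose these so that the integrand is constant. Let $[dr]$ be the Haar
measure on the unitary group, and define
\begin{equation}
P(r)=\det(1-pQ^{-1})^{-N},\qquad
F(r)=\frac{(1-pQ)(1-pQ^{-1})}{1+p^2}.\label{PF}
\end{equation}
The matrix $F$ is positive because $Q$ is unitary. The number $P$ is positive
because $rQ^{\rm T}r^{-1}=Q^{-1}$, so that the complex eigenvalues of $Q$ come
in conjugate pairs. In the Appendix we prove that $\av{\Tr Xr^*}$ is independent
of $\tau$ if $r(0)$ is drawn with weight $P\,[dr]$ and $\Lambda(0)=F(r(0))$.
Equation (\ref{anyinitial}) then gives
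\begin{equation}
\zeta=\frac{\int[dr]\,P\,\Tr QF}{\int[dr]\,P\,\Tr F}.\label{ratio}
\end{equation}

\subsection{Integration over the unitary group}

On the unitary group $Q=r(r^{\rm T})^{-1}$, and $[dr]$ is proportional to the
restriction of the holomorphic form $(\det r)^{-N}d^{N^2}r$. Hence
\begin{equation}
P\,[dr]\propto\det(r-pr^{\rm T})^{-N}d^{N^2}r.\label{form}
\end{equation}
Both integrands in Eq.~(\ref{ratio}) are holomorphic wherever $r$ and
$r-pr^{\rm T}$ are invertible. We deform the contour to $r=w+\theta w^{\rm T}$,
with $w$ unitary and $\theta$ running from $0$ to $p$. No singularity is met,
because $|\theta|<1$ and
\begin{equation}
r-pr^{\rm T}=(1-p\theta)w+(\theta-p)w^{\rm T},\qquad|\theta-p|<1-p\theta.
\end{equation}
At $\theta=p$ the form (\ref{form}) is a constant times $[dw]$, and
$Q=(Q_0+p)(1+pQ_0)^{-1}$ with $Q_0=ww^*$. Up to a common constant factor,
\begin{equation}
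F\to1+\sum_{k\geq1}(-p)^k(Q_0^k+Q_0^{-k}),\qquad
QF\to(1-p^2)\sum_{k\geq1}k(-p)^{k-1}Q_0^k.\label{series}
\end{equation}

The trace $\Tr Q_0^k$ is the sum of the characters of the hook partitions
$(k-j,1^j)$, with signs $(-1)^j$ and $0\leq j<\min(k,N)$ \cite{Mac}. Each of
these representations has a unitary realization $\pi$ with $\pi(w^*)=\pi(w)^*$.
By Schur orthogonality its character has the Haar average
$\sum_{mn}\av{\pi_{mn}(w)\pi_{nm}(w)^*}=1$. (This average is the twisted
Frobenius-Schur indicator \cite{KM}.) It follows that
\begin{equation}
S(p)\equiv-\sum_{k\geq1}(-p)^k\av{\Tr Q_0^k}
=\sum_{j=0}^{N-1}\frac{p^{j+1}}{1+p}=\frac{p(1-p^N)}{1-p^2}.
\end{equation}
The moments are real, so $Q_0^{-k}$ contributes as $Q_0^k$ does. Equations
(\ref{ratio}) and (\ref{series}) give
\begin{equation}
\zeta=\frac{(1-p^2)S'(p)}{N-2S(p)},
\end{equation}
which is Eq.~(\ref{key}).

The pure symmetry classes provide three checks. At $p=0$ we have $\zeta=1/N$ and
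$\bar\nu=1/N$. For $p\to1$ we have $\zeta\to1$ and $\bar\nu\to2/(N+1)$. For
$p\to-1$ and $N$ even we have $\zeta\to0$ and $\bar\nu\to1/(N-1)$. These are the
known values of $2l/\xi$ for $\beta=2$, 1, and 4 \cite{RMP}.

\section{Insulating regime}

\subsection{Arbitrary number of open channels}

The martingale in Eq.~(\ref{lng}) has variance at most $4\tau$. For a
single-channel contact, $s^{-1}\ln g$ therefore converges in the mean to
$-\bar\nu$. To extend this to other geometries we show that logarithms of
conductances add in series, up to a bounded error. If an isotropic wire of
conductance $g_{\rm w}$ is attached to any independent scatterer of conductance
$g_0>0$, then the total conductance $g$ satisfies
\begin{equation}
\av{|\ln y|}\leq4N,\qquad y=g/g_0g_{\rm w}.\label{add}
\end{equation}

For the proof we write the total transmission matrix as $t=t_{\rm w}D^{-1}t_0$,
with $D=1-r_0r_{\rm w}'$. Here $r_0$ and $r_{\rm w}'$ are the reflection
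matrices that face each other, and $\|r_{\rm w}'\|<1$ for a wire of finite
length. By isotropy we may replace $r_0$ by $e^{i\phi}wr_0w^{\rm T}$ and $t_0$
by $wt_0$, with $\phi$ and the unitary matrix $w$ uniformly distributed.

The singular values of $D$ are at most 2, so that
$y\leq\|D^{-1}\|^2\leq4^N|\det D|^{-2}$. The last expression is at least 1. As a
function of $e^{i\phi}$, $\det D$ has no zeros in the closed unit disc, so
$\ln|\det D|$ averages to zero. Hence the positive part of $\ln y$ has mean at
most $N\ln4$.

On the other hand, $\ln g$ is subharmonic in the same disc. The average of
$\ln y$ over $\phi$ is thus at least its value at the center, where $D=1$. There
$y$ is a convex combination of the numbers $|w_{ij}|^2$, taken in the singular
bases of $t_{\rm w}$ and $t_0$. Concavity of the logarithm gives
$\av{\ln y}\geq\av{\ln|w_{11}|^2}=-\sum_{k<N}k^{-1}\geq-N$. The two bounds
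together give $\av{|\ln y|}\leq2N\ln4+N<4N$.

We apply Eq.~(\ref{add}) three times. With a single-channel contact as the
scatterer, it shows that $s^{-1}\ln g_{\rm w}\to-\bar\nu$ in the mean. With
another piece of wire, it shows that $f(s)=\av{\ln g_{\rm w}}$ obeys
$|f(ns)-nf(s)|\leq4Nn$. Letting $n\to\infty$ we obtain $|f(s)+\bar\nu s|\leq4N$.
Finally we attach a wire to each side of an arbitrary contact. The result is
\begin{equation}
\av{\ln g}=-\frac{2L}{\xi}+{\cal O}(1),\qquad
\xi=\frac{2l}{\bar\nu}=\frac{2(N+\mu)l}{1+\mu\zeta},\label{xi}
\end{equation}
for every $1\leq N_0\leq N$. The error is bounded uniformly in $L_1$, $L_2$, and
the field. Moreover $L^{-1}\ln g\to-2/\xi$ in the mean. In particular, $1/\xi$
is the smallest Lyapunov exponent of the wire.

\subsection{Thick wire}

We write $|p|=e^{-\epsilon}$, so that $l/L_B=|\mu|\sinh\epsilon$. In
Eq.~(\ref{xi}) we take the limit $N\to\infty$, $\mu\to\pm1$, $\kappa\to0$ at
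fixed $x=Nl/2L_B$. Then $N\epsilon\to2x$, and the two ways of breaking the
symmetry enter only through $x$.

Without spin-orbit scattering $p^N\to e^{-2x}$, and
\begin{equation}
1+\zeta\to\frac{2x(1-e^{-2x})}{2x-1+e^{-2x}}.
\end{equation}
This gives Eq.~(\ref{Langevin}), with the asymptotes
\begin{equation}
\xi\simeq Nl\,(1+x/3)\quad(x\ll1),\qquad\xi\simeq2(Nl-L_B)\quad(x\gg1).
\end{equation}
The strong-field form agrees with weak localization, which changes the
conductance of a long metallic wire from $Nl/L$ to $(Nl-L_B)/L$ \cite{AA}. The
weak-field form is linear in $|B|$, although the symmetry-breaking rates
$\kappa$ and $1-\mu$ are of order $B^2$. The cusp is present for every
$N\geq2$, since Eq.~(\ref{key}) gives
\begin{equation}
\zeta=1-\frac{N^2-1}{3N}\,\epsilon+{\cal O}(\epsilon^2)\quad{\rm for}\quad p\to1.
\end{equation}
A linear field dependence is also known from the interference of directed paths
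in strongly localized systems \cite{NSS}.

The typical decay length thus has no jump at $B=0$, as the simulations indicated
\cite{numerics}. We make no statement about the averaged density correlator of
Ref.~\cite{KE}, which is a different quantity.

With strong spin-orbit scattering $p^N\to(-1)^Ne^{-2x}$, and the parity of $N$
survives the limit:
\begin{equation}
\frac{\xi}{Nl}=1+\left(1+\frac1x\right)\times
\begin{cases}\tanh x,&N\ {\rm even},\\ \coth x,&N\ {\rm odd}.\end{cases}
\end{equation}
For $N$ even, $\xi=2Nl$ both in zero and in strong field, but it is larger in
between, by 26\% at $x=1$. For $N$ odd the wire has a perfectly conducting
channel in zero field \cite{odd}. A weak field localizes it on the length
$\xi\simeq4L_B^2/Nl$. A law $\xi\propto B^{-2}$ was found earlier for a single
helical edge channel \cite{DLB}.

\section{Metallic regime}

We return to $N_0=1$ and take $N\to\infty$ at fixed $s$, $\mu$, and $\kappa$.
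The contact itself is assumed to be unaffected by the field, so that
$\rc=\rc^{\rm T}$ and $v=u^*$ at $s=0$. We need the overlap $z$ together with
the real number $q=N^{-1}\Tr\rc\rc^*$. Both have modulus at most one, and
initially $z=1$ and $q=1-1/N$.

From Eq.~(\ref{cov}) we have, for any matrix $M$,
\begin{equation}
\av{dA\,M\,dA^\dagger}=(\Tr M+\mu M^{\rm T})d\tau,\qquad
\av{dA\,M\,dA^*}=(\mu\Tr M+M^{\rm T})d\tau.
\end{equation}
The It\^o drifts of $u$, $v$, and $\rc$ in Eq.~(\ref{closed}) are then
$-N(1+\kappa)$ times $\frac12u$, $\frac12v$, and $\rc$, respectively, up to
terms whose norm is bounded independently of $N$. The cross terms are
\begin{equation}
\av{du^{\rm T}dv}=\mu Nqz\,d\tau,\qquad
\av{\Tr d\rc\,d\rc^*}=[\mu N^2(1+q^2)+{\cal O}(N)]d\tau.
\end{equation}
Since $d\tau=ds/(N+\mu)$, the drifts of $q$ and $z$ are given up to
${\cal O}(1/N)$ by
\begin{equation}
\frac{dq}{ds}=\mu(1+q^2)-2(1+\kappa)q,\qquad
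\frac{dz}{ds}=(\mu q-1-\kappa)z.\label{ODE}
\end{equation}
The martingale parts have variance ${\cal O}(1/N)$. By the inequalities of Doob
and Gronwall, $q$ and $z$ converge in mean square to the solution of
Eq.~(\ref{ODE}), uniformly on bounded intervals.

With $b=l/L_B$, Eq.~(\ref{ODE}) implies $d^2z^{-1}/ds^2=b^2z^{-1}$. Hence
\begin{equation}
\frac1z=\cosh bs+\frac{1+\kappa-\mu}{b}\sinh bs,\qquad
\int_0^sds'\,z^2=\frac{1}{b\coth bs+1+\kappa-\mu}.
\end{equation}
Adding the lengths (\ref{clock}) of the two wires, we find that $N\sigma$ tends
to the constant
\begin{equation}
\Sigma=\frac Ll+\sum_{i=1,2}\frac{\mu}{b\coth(L_i/L_B)+1+\kappa-\mu}.
\label{Sigma}
\end{equation}

In a chain of length of order $1/N$ the nonlinear term in Eq.~(\ref{mapping}) is
of relative order $1/N$, and $\sqrt N\rho$ converges to a complex Brownian
motion in the variable $N\sigma$. Because the limit (\ref{Sigma}) is not random,
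the correlation between $\sigma$ and the chain is immaterial. The excess
resistance is $\delta R=G_0^{-1}|\rho|^2/(1-|\rho|^2)$, so its limiting
distribution is
\begin{equation}
{\cal P}(\delta R)=\frac{NG_0}{\Sigma}
\exp\left(-\frac{NG_0}{\Sigma}\,\delta R\right),\qquad\delta R\geq0.
\end{equation}
For $\mu>0$ and $L_B\gg l$ its mean reduces to Eq.~(\ref{Rmean}). The results of
BM for $\beta=1$ and $\beta=2$ are the limits $\Sigma=2L/l$ and $\Sigma=L/l$.

The term $L_B\tanh(L_i/L_B)$ in Eq.~(\ref{Rmean}) is the Green function, at the
contact, of a one-dimensional diffusion equation with decay length $L_B$,
reflecting at the contact and absorbing at the reservoir. This is the form taken
by the cooperon in weak-localization theory, and it is the basis for identifying
$L_B$ with the magnetic dephasing length. For a diffusive strip of width $W$ in
a weak perpendicular field, that length is $\sqrt3\,\hbar/e|B|W$ \cite{AA}.

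In each pure symmetry class the statistics depend only on $L_1+L_2$ \cite{BM}.
Equation (\ref{Rmean}) shows that this is lost in the crossover. For $L\gg L_B$
the interference correction is twice as large for a contact in the middle of the
wire as for a contact at one end. No mapping with a constant, field-dependent
mean free path can reproduce this, so the position dependence in
Eq.~(\ref{clock}) is necessary.

\appendix
\section{The average of $\Tr Xr^*$ is stationary}

Here $A$, $H_1$, and $H_2$ denote Gaussian matrices with the covariances
(\ref{cov}), without the factor $d\tau$. They define the vector field
\begin{equation}
V=A-rA^\dagger r+iH_1r+irH_2
\end{equation}
on the unitary group. Equation (\ref{linear}) says that $iX$ is a tangent vector
carried along by the flow (\ref{Riccati}). As a function of the initial point
and vector, $\av{\Tr Xr^*}$ is therefore a smooth one-form $\alpha_\tau$. It
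obeys the backward equation
$\partial\alpha_\tau/\partial\tau=\frac12\av{{\cal L}_V^2}\alpha_\tau$, with
${\cal L}_V$ the Lie derivative \cite{Kun}.

We must show that $\int[dr]\,P\,\alpha_\tau(iY)$ is constant, where $Y=Fr$.
After two integrations by parts on the compact group, it suffices that
$\av{{\cal L}_V^2}$ annihilates the vector density $YP\,[dr]$. All fields are
rational in $r$, since $r^*=(r^{\rm T})^{-1}$. We may therefore differentiate
them as analytic functions and drop the factor $i$. We write
${\cal L}_V(P\,[dr])=\chi P\,[dr]$ and
${\cal L}_VY=[V,Y]=\partial_VY-\partial_YV$, with $\partial$ the directional
derivative. The condition becomes
\begin{equation}
{\cal D}Y+\av{\chi[V,Y]}+\tfrac12\av{\partial_V\chi+\chi^2}Y=0,\qquad
{\cal D}Y\equiv\tfrac12\av{[V,[V,Y]]}.\label{condition}
\end{equation}
We abbreviate $m=\mu/(1+\kappa)$ and $C=N(1+\kappa)(1-m^2)$. By
Eqs.~(\ref{pdef}) and (\ref{PF}), $F=1-\frac12m(Q+Q^{-1})$.

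We begin with the terms containing $\chi$. From Eq.~(\ref{form}) and
$r^{\rm T}=Q^{-1}r$,
\begin{align}
\chi&=\sum_{ij}\frac{\partial V_{ij}}{\partial r_{ij}}
-N\Tr(r-pr^{\rm T})^{-1}(V-pV^{\rm T})\nonumber\\
&=-N\Tr\bigl[(1+\gamma)Ar^{-1}+(1-\gamma)rA^\dagger
+i\gamma(H_1+rH_2r^{-1})\bigr],
\end{align}
where
\begin{equation}
\gamma=(1-pQ^{-1})^{-1}-(1-pQ)^{-1},\qquad1\pm\gamma=(1-mQ^{\pm1})F^{-1}.
\end{equation}
We use $r\gamma^{\rm T}r^{-1}=-\gamma$ and the averages
$\av{A^\dagger\Tr MA}=\av{A\,\Tr MA^\dagger}=M+\mu M^{\rm T}$ and
$\av{H\,\Tr MH}=\kappa M$. They give
\begin{subequations}
\begin{align}
\av{\chi\,rA^\dagger}&=-N[1+\gamma+\mu Q(1-\gamma)]=N\kappa(1+\gamma)-CF^{-1},\\
\av{\chi\,Ar^{-1}}&=-N[1-\gamma+\mu Q^{-1}(1+\gamma)]
=N\kappa(1-\gamma)-CF^{-1},\\
\av{\chi\,iH_1}&=\av{\chi\,irH_2r^{-1}}=N\kappa\gamma.
\end{align}
\end{subequations}
It follows that $\av{\chi V}=0$. The quantity $\av{\partial_V\chi+\chi^2}$ is
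the divergence of $\av{\chi V}$ with respect to $P\,[dr]$, so the last term in
Eq.~(\ref{condition}) vanishes. So does $\av{\chi\,\partial_VY}$. Since
\begin{equation}
\partial_YV=\bigl[(iH_1-rA^\dagger)F+F(irH_2r^{-1}-rA^\dagger)\bigr]r,
\end{equation}
we are left with
\begin{equation}
\av{\chi[V,Y]}=-2(C-N\kappa F)r.\label{firstorder}
\end{equation}

Next we apply ${\cal D}$ to the three terms of
$Y=r-\frac12m(r^{\rm T}+rr^*r)$. Put $V_+=A$ and $V_-=-rA^\dagger r$. Only
products of $V_+$ with $V_-$ survive the average over $A$. The field
$\av{[V_+,V_-]}=-2(N+\mu)r$ commutes with every field that is homogeneous of
degree one. By the Jacobi identity, $A$ therefore contributes
$\av{[V_-,[V_+,\,\cdot\,]]}$ to ${\cal D}$. On $r$ and $r^{\rm T}$ this gives,
respectively,
\begin{equation}
\av{AA^\dagger r+rA^\dagger A}=2(N+\mu)r,\qquad
\av{A^{\rm T}A^\dagger r+rA^\dagger A^{\rm T}}=2(1+\mu N)r.
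\end{equation}
The fields $iH_1r$ and $irH_2$ commute with $r$. On $r^{\rm T}$ the first
contributes
\begin{equation}
\tfrac12\av{2H_1r^{\rm T}H_1^{\rm T}-H_1^2r^{\rm T}-r^{\rm T}(H_1^{\rm T})^2}
=\kappa r-N\kappa r^{\rm T},
\end{equation}
and the second contributes the same. Thus
\begin{equation}
{\cal D}r=2(N+\mu)r,\qquad
{\cal D}r^{\rm T}=2(1+\kappa+\mu N)r-2N\kappa r^{\rm T}.\label{Dr}
\end{equation}

The change of variables $r\to r^{-1}$ maps $V$ to a field of the same form, with
$(A,H_1,H_2)$ replaced by $(A^\dagger,-H_2,-H_1)$. It therefore leaves
${\cal D}$ unchanged. It maps the fields $r$ and $r^{\rm T}$ to $-r$ and
$-rr^*r$, so the second equation (\ref{Dr}) also holds with $rr^*r$ in place of
$r^{\rm T}$. Collecting terms, we obtain
\begin{equation}
{\cal D}Y=2\bigl[N+\mu-m(1+\kappa+\mu N)+N\kappa(1-F)\bigr]r=2(C-N\kappa F)r.
\end{equation}
This cancels Eq.~(\ref{firstorder}), and Eq.~(\ref{condition}) is proved.

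\end{document}
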